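\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Span}{Span}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\SharpP}{\#\mathsf{P}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\CeqP}{\mathsf{C}_{=}\mathsf{P}}

\numberwithin{equation}{section}

\title{Universality for Cyclotomic Generating Functions}
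\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A quotient of products of $q$-integers which is a polynomial with nonnegative coefficients is called a \textbf{cyclotomic generating function} (CGF). Billey and Swanson asked which quotients are CGFs, and whether their coefficients admit a visibly nonnegative formula. We prove a universality theorem which puts strong limits on any answer. The difference of any two lattice point enumerators occurs as a block of consecutive coefficients in a polynomial quotient of $q$-integers, and that block alone decides whether the quotient is a CGF. It follows that no algorithm decides whether polynomiality implies positivity in a family of quotients with linear exponents, and that there is a product formula which is a CGF exactly when its parameter is prime. Recognizing CGFs is $\coNP^{\PP}$-complete, and it is $\coNP$-complete for every sufficiently large fixed number of factors. The coefficients of CGFs have no combinatorial interpretation in the sense of $\SharpP$ unless the polynomial hierarchy collapses.
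\end{abstract}

\section{Introduction}\label{sec:intro}

Product formulas such as the $q$-binomial coefficient, the $q$-hook length formula, and MacMahon's formula for plane partitions in a box all have the shape
\begin{equation}\label{eq:fab}
  f_{a,b}(q) := \prod_{j=1}^m \frac{[a_j]_q}{[b_j]_q}
  = \prod_{j=1}^m \frac{1-q^{a_j}}{1-q^{b_j}},
  \qquad a,b\in\bZ_{>0}^m,
\end{equation}
up to a power of $q$. Here $[n]_q := 1+q+\cdots+q^{n-1}$. Billey and Swanson \cite{BS} call $f_{a,b}$ a \textbf{basic cyclotomic generating function} when it is a polynomial with nonnegative coefficients, and they write $\Phi^+$ for the monoid of such polynomials. We will simply say \textbf{CGF}.

Whether $f_{a,b}$ is a polynomial is settled by counting roots of unity. Whether it is a CGF is much less clear, as $[1]_q[6]_q/[2]_q[3]_q=1-q+q^2$ already suggests. Two questions are raised in \cite[\S3.2, \S3.4]{BS}. Which conditions on $a$ and $b$ characterize CGFs? Is there a formula for the coefficients of a general CGF which makes their nonnegativity evident? The first question has been approached from several directions.

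\begin{enumerate}
\item For $m=1$ and $m=2$, CGFs are classified in \cite[\S3.4]{BS} by divisibility conditions and membership in the semigroup spanned by the $b_j$. Several necessary conditions are given there for general $m$.

\item If a polynomial ring with variables of degrees $b_j$ has a homogeneous system of parameters (HSOP) of degrees $a_j$, then $f_{a,b}$ is a Hilbert series and hence a CGF \cite{Sta78}. Gatzweiler, Levic\'an-Santib\'a\~nez and Yoshida \cite{GLY} characterize these pairs by a semigroup condition, which also appears in work of Friedlander and Halperin \cite{FH}. They deduce that polynomiality implies positivity when every $a_j$ is large compared with the $b_j$.

\item Polynomiality has been conjectured to imply positivity in various special families, by Stanton \cite{Stanton}, by Warnaar and Zudilin \cite{WZ}, and by Gatzweiler and Krattenthaler \cite{GK}. Yang and Zhong \cite{YZ} recently proved the conjecture of \cite{GK} on quotients of $q$-binomial coefficients by verifying the HSOP condition.
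\end{enumerate}

\begin{example}\label{ex:three}
The HSOP condition is not necessary for positivity \cite{GLY}. In fact it can fail when $m=3$. We have
\[
  \frac{[4]_q[5]_q[21]_q}{[2]_q[3]_q[7]_q}=[7]_{q^3}+q^2[3]_{q^7}\in\Phi^+.
\]
If $x_1,x_2,x_3$ have degrees $2,3,7$, then all forms of degree $4$ or $5$ are divisible by $x_1$. Hence there is no HSOP of degrees $4,5,21$.
\end{example}

In this paper, we show that the positivity of \eqref{eq:fab} can express an arbitrary inequality between lattice point counts. Write $\bN=\bZ_{\geq0}$, and write $F\geq 0$ if all coefficients of the series $F$ are nonnegative.

\begin{definition}\label{def:presentation}
Let $y=(y_1,\ldots,y_d)$. A \textbf{presentation} of $p\in\bN[y]$ consists of a matrix $A\in\bN^{\rho\times n}$ with no zero column, a matrix $B\in\bN^{d\times n}$, and a vector $\tau\in\bN^\rho$ such that
\[
  p(y)=\sum_{\xi\in\bN^n,\ A\xi=\tau} y^{B\xi}.
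\]
Its \textbf{shape} is $(\rho,n)$ and its \textbf{size} is $\rho+n$.
\end{definition}

Thus $p$ enumerates the lattice points of a polytope by linear statistics. Every polynomial in $\bN[y]$ has a presentation, and a small presentation may describe a polynomial with very many terms. In all statements about running time, integers are written in binary. Our main result is the following, where we set $\deg 0=0$. See Section~\ref{sec:asymptotic} for the proof.

\begin{theorem}[Universality]\label{thm:universal}
Let $p^+,p^-\in\bN[q]$ be given by presentations, and put $p=p^+-p^-$. One can compute in polynomial time $a,b\in\bZ_{>0}^m$ and $\kappa\in\bN$ such that the following hold.
\begin{enumerate}[(i)]
  \item The quotient $f_{a,b}$ is a polynomial.
  \item The coefficients of $q^\kappa,\ldots,q^{\kappa+\deg p}$ in $f_{a,b}$ are the coefficients of $p$.
  \item The quotient $f_{a,b}$ is a CGF if and only if $p\geq0$.
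\end{enumerate}
The number $m$ depends only on the shapes of the presentations and is at most linear in their sizes. For fixed shapes, each $a_j$ and $b_j$ is an integer polynomial in the entries of the presentations.
\end{theorem}

In particular, every finite sequence of nonnegative integers occurs consecutively among the coefficients of a CGF. We give four further consequences of the theorem and its construction, all proved in Section~\ref{sec:computational}.

The first concerns statements of the form ``if it is a polynomial, then it is positive.'' For fixed lower indices, the conjecture of \cite{GK} is such a statement about a family whose exponents are linear in a parameter. No general method can settle all statements of this kind.

\begin{theorem}\label{thm:undecidable}
There is no algorithm for the following problem. The input is a list of nonzero affine-linear functions $a_1,\ldots,a_m,b_1,\ldots,b_m$ of $n=(n_1,\ldots,n_e)$, with coefficients in $\bN$. The question is whether $f_{a(n),b(n)}$ is a CGF for every $n\in\bZ_{>0}^e$ at which it is a polynomial.
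\end{theorem}

The second concerns the classification of CGFs with a given number of factors. A \textbf{linear criterion} is a first-order sentence, with quantifiers ranging over $\bZ$, whose atomic formulas are inequalities $\sum_i\lambda_i(a,b)\,x_i\leq\lambda_0(a,b)$ with $\lambda_i\in\bZ[a,b]$. Linear criteria can express divisibility, conditions such as $\gcd(b_1,b_2)\mid a_1$, semigroup membership, and polynomial inequalities in $a$ and $b$. They include the classifications for $m=1,2$ and, for each $m$, the HSOP condition.

\begin{theorem}\label{thm:fixed}
There is a constant $m_0$ such that the following hold for every $m\geq m_0$.
\begin{enumerate}[(i)]
  \item There are $a_1,\ldots,a_m,b_1,\ldots,b_m\in\bZ[n]$, positive for $n\geq2$, such that $f_{a(n),b(n)}$ is a polynomial for every integer $n\geq 2$, and is a CGF if and only if $n$ is prime.
  \item No linear criterion characterizes the pairs $a,b\in\bZ_{>0}^m$ with $f_{a,b}\in\Phi^+$.
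  \item Deciding whether $f_{a,b}\in\Phi^+$, given $a,b\in\bZ_{>0}^m$, is $\coNP$-complete.
\end{enumerate}
\end{theorem}

The third determines the exact complexity of the first question of Billey and Swanson when $m$ varies. The complexity classes are reviewed in Section~\ref{sec:background}.

\begin{theorem}\label{thm:complete}
Deciding whether $f_{a,b}\in\Phi^+$ is $\coNP^{\PP}$-complete. The problem remains hard on inputs for which $f_{a,b}$ is a polynomial. In particular, it lies outside the polynomial hierarchy unless that hierarchy collapses.
\end{theorem}

For their second question, we follow \cite{Pak} in reading ``combinatorial interpretation'' as membership in $\SharpP$. Informally, the coefficient should count objects which can be written down and checked in polynomial time.

\begin{theorem}\label{thm:interpretation}
For every nonnegative $\GapP$ function $g$, there is a polynomial time map $w\mapsto(a,b,\kappa)$ such that $f_{a,b}\in\Phi^+$ and $[q^\kappa]f_{a,b}=g(w)$. Consequently, if some $\SharpP$ function of $(a,b,\kappa)$ equals $[q^\kappa]f_{a,b}$ whenever $f_{a,b}\in\Phi^+$, then $\PH=\Sigma_2^p$.
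\end{theorem}

The main difficulty is that a factor with a negative coefficient usually creates negative terms in many degrees at once. The following example shows how to confine a negative term to a single degree.

\begin{example}
For positive integers $N,d_1,\ldots,d_n$, consider
\[
  (1-q^N+q^{2N})\prod_{i=1}^n\frac{1+q^{N+d_i}}{1-q^{d_i}}.
\]
Each fraction has the form $1+(1+q^N)S$ with $S\geq0$, and $(1-q^N+q^{2N})(1+q^N)=1+q^{3N}$. So only the coefficient of $q^N$ can be negative. That coefficient is one less than the number of solutions of $\sum_i d_i\xi_i=N$ in $\bN^n$. The proof of Theorem~\ref{thm:universal} turns this ability to subtract $1$ into the ability to subtract any lattice point enumerator.
\end{example}

\begin{remark}
The closest earlier lower bound we know is Plaisted's theorem that divisibility of one product of binomials $1-q^{a}$ by another is $\coNP$-complete \cite{Plaisted}. It concerns polynomiality, whereas every quotient in Theorem~\ref{thm:universal} is a polynomial. Our applications use two ideas from elsewhere. Encoding quadratic Diophantine equations by lattice point counts in fixed dimension is in the spirit of Nguyen and Pak \cite{NP}. The last step in the proof of Theorem~\ref{thm:interpretation} is the collapse argument used in \cite{IP,IPP}.

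Binary input is essential in the complexity statements, since with unary input all coefficients can be listed in polynomial time. Theorem~\ref{thm:undecidable} and Theorem~\ref{thm:fixed}(i),(ii) involve no choice of encoding and no complexity assumption.
\end{remark}

Section~\ref{sec:background} collects the results we quote. In Section~\ref{sec:algebraic}, we prove universality for products in several variables. In Section~\ref{sec:asymptotic}, we pass to polynomials in one variable. Section~\ref{sec:computational} contains the applications above. Section~\ref{sec:monoids} treats the unimodal, Gale, and HSOP submonoids of $\Phi^+$ and poses some problems.

\section{Background}\label{sec:background}

\subsection{Product series}

For $\sigma\in\bN^\rho$, let $|\sigma|$ be the sum of its entries. For a monomial $M$, let $[n]_M=1+M+\cdots+M^{n-1}$. A \textbf{product series} is a formal power series in finitely many variables, given in the form
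\begin{equation}\label{eq:product}
  F=\frac{(1-M_1)\cdots(1-M_r)}{(1-M'_1)\cdots(1-M'_s)}
\end{equation}
for nonconstant monomials $M_i$ and $M'_j$. We call these the \textbf{defining monomials} of $F$, and we never cancel common factors. For a nonconstant monomial $M$ and $n\geq1$, each of
\begin{gather*}
  [n]_M=\frac{1-M^n}{1-M},\qquad 1+M=\frac{1-M^2}{1-M},\\
  1-M+M^2=\frac{(1-M)(1-M^6)}{(1-M^2)(1-M^3)}
\end{gather*}
is a product series.

Comparing orders of vanishing at roots of unity shows that $f_{a,b}$ is a polynomial if and only if
\begin{equation}\label{eq:polynomial}
  \#\{j: d\mid a_j\}\geq\#\{j:d\mid b_j\}\qquad\text{for all }d\geq2.
\end{equation}
In that case it is palindromic of degree $|a|-|b|$, as one sees by substituting $1/q$ for $q$. Expanding the numerator gives
\begin{equation}\label{eq:coefficient}
  [q^e]f_{a,b}=\sum_{I\subseteq\{1,\ldots,m\}}(-1)^{|I|}\,
  \#\Big\{\xi\in\bN^m: b\cdot\xi=e-\sum_{i\in I}a_i\Big\}.
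\end{equation}

\subsection{Complexity classes}

A function is in $\SharpP$ if it counts the accepting paths of a nondeterministic polynomial time machine. Equivalently, its value is the number of satisfying assignments of a Boolean circuit computed from the input in polynomial time. The class $\GapP$ consists of differences of two $\SharpP$ functions, and it is closed under products \cite{FFK}. By \eqref{eq:coefficient}, the function $(a,b,e)\mapsto[q^e]f_{a,b}$ is in $\GapP$.

The classes $\PP$ and $\CeqP$ consist of the languages $\{w:g(w)>0\}$ and $\{w:g(w)=0\}$, respectively, for $g\in\GapP$. The second level of the polynomial hierarchy $\PH$ consists of $\Sigma_2^p=\NP^{\NP}$ and the complementary class $\Pi_2^p$. Deciding whether a Boolean circuit $\varphi$ satisfies $\forall w\,\exists v\,\varphi(w,v)=1$ is the standard $\Pi_2^p$-complete problem.

\begin{theorem}[{\cite{Toda,Toran}}]\label{thm:toda}
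We have $\PH\subseteq\cP^{\PP}\subseteq\NP^{\PP}=\NP^{\CeqP}$.
\end{theorem}

\begin{theorem}[{\cite{LGM}}]\label{thm:emajsat}
Given a Boolean formula $\varphi(w,v)$, it is $\NP^{\PP}$-complete to decide whether there is an assignment $w$ for which more than half of the assignments $v$ satisfy $\varphi$.
\end{theorem}

\begin{theorem}[{\cite{Barvinok}}]\label{thm:barvinok}
In any fixed dimension, the lattice points of a rational polytope can be counted in polynomial time.
\end{theorem}

\subsection{Diophantine equations and linear criteria}

\begin{theorem}[Hilbert's tenth problem; see {\cite{Mat}}]\label{thm:h10}
No algorithm decides whether a given $P\in\bZ[w_1,\ldots,w_d]$ has a zero in $\bN^d$.
\end{theorem}

\begin{theorem}[{\cite{MA}; see also \cite[Problem AN8]{GJ}}]\label{thm:ma}
Given positive integers $n_1,n_2,n_3$, it is $\NP$-complete to decide whether $n_2w_1^2+n_3w_2=n_1$ has a solution in positive integers.
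\end{theorem}

\begin{theorem}[{\cite{BGW}}]\label{thm:bgw}
Consider a first-order sentence over $\bZ$ whose atomic formulas are $\sum_i\lambda_i(n)x_i\leq\lambda_0(n)$, where each $\lambda_i\in\bZ[n]$ is a polynomial in a single parameter $n$. The set of $n\in\bN$ for which the sentence holds is eventually periodic.
\end{theorem}

\section{Algebraic considerations}\label{sec:algebraic}

\subsection{Presentations}

A monomial $y^\beta$ has the presentation $A=(1)$, $B=(\beta)$, $\tau=(1)$. For $n\geq1$, the polynomial $[n]_{y^\beta}$ has the presentation $A=(1\ \ 1)$, $B=(\beta\ \ 0)$, $\tau=(n-1)$. In both cases we allow $\beta=0$. The equation $2\xi=1$ presents the zero polynomial.

\begin{lemma}\label{lem:closure}
Presentations of $p_1$ and $p_2$ of sizes $n_1$ and $n_2$ give presentations of $p_1p_2$ and $p_1+p_2$ of sizes $n_1+n_2$ and $n_1+n_2+3$, respectively.
\end{lemma}

\begin{proof}
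Let $(A_i,B_i,\tau_i)$ present $p_i$. For the product, impose both systems on disjoint sets of unknowns. For the sum, take
\[
  A=\begin{pmatrix}A_1&0&\tau_1&0\\0&A_2&0&\tau_2\\0&0&1&1\end{pmatrix},
  \qquad B=\begin{pmatrix}B_1&B_2&0&0\end{pmatrix},
  \qquad \tau=\begin{pmatrix}\tau_1\\ \tau_2\\1\end{pmatrix}.
\]
The last two unknowns must be $(1,0)$ or $(0,1)$. In the first case the system reads $A_1\xi_1=0$ and $A_2\xi_2=\tau_2$. Since $A_1$ has no zero column, $\xi_1=0$, and these solutions contribute $p_2$. Likewise the second case contributes $p_1$.
\end{proof}

Multiplying by the above presentation of the monomial $1$ adds one unknown $\xi_0$ and one equation $\xi_0=1$. We call this \textbf{normalizing} a presentation. A normalized presentation has at least one column and has $\tau\neq0$.

We will repeatedly use the following form of Kronecker substitution.

\begin{lemma}\label{lem:weights}
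For $\tau\in\bN^\rho$, put $Q=2|\tau|+2$ and define $\omega=\omega(\tau)\in\bZ_{>0}^\rho$ by $\omega_i=Q^\rho+Q^{i-1}$. Let $\sigma\in\bN^\rho$. If $\omega\cdot\sigma\leq\omega\cdot\tau$, then $|\sigma|\leq2|\tau|$. If $\omega\cdot\sigma=\omega\cdot\tau$, then $\sigma=\tau$.
\end{lemma}

\begin{proof}
The first claim follows from $Q^\rho\leq\omega_i\leq 2Q^\rho$. In the second, all entries of $\sigma$ and $\tau$ are therefore less than $Q$. So both vectors list the $\rho$ lowest base $Q$ digits of the same integer.
\end{proof}

\subsection{Subtracting a monomial}

\begin{definition}
Let $F$ be a power series in two sets of variables $t$ and $y$, and regard $[t^\sigma]F$ as a series in $y$. We say $F$ \textbf{isolates} $p(y)$ at $t^\tau$ if $[t^\tau]F=p$ and $[t^\sigma]F\geq0$ for every $\sigma\neq\tau$.
\end{definition}

In this situation $F\geq0$ if and only if $p\geq0$.

\begin{lemma}\label{lem:monomial}
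Let $(A,B,\tau)$ be a normalized presentation of $c\in\bN[y]$, and let $M$ be a monomial in $y$. Introduce one new variable $t_j$ for each row of $A$, and put
\[
  u=t^\tau M,\qquad z_i=t^{A_i}y^{B_i},
\]
where $A_i$ and $B_i$ denote the $i$th columns. Then the product series
\begin{equation}\label{eq:E}
  E=(1-u+u^2)\prod_{i}\frac{1+uz_i}{1-z_i}
\end{equation}
isolates $c-M$ at $t^\tau$. Every defining monomial of $E$ has positive degree in $t$.
\end{lemma}

\begin{proof}
The last claim holds because $\tau$ and all the $A_i$ are nonzero. Now
\[
  \frac{1+uz_i}{1-z_i}=1+(1+u)(z_i+z_i^2+\cdots)
  \qquad\text{and}\qquad (1-u+u^2)(1+u)=1+u^3.
\]
Writing $\|\xi\|_0$ for the number of nonzero entries of $\xi$, we obtain
\begin{equation}\label{eq:Eexpand}
  E=1-u+u^2+(1+u^3)\sum_{\xi\neq0}(1+u)^{\|\xi\|_0-1}z^\xi .
\end{equation}
The only negative term in \eqref{eq:Eexpand} is $-u=-t^\tau M$. A term $u^jz^\xi$ with $\xi\neq0$ has $t$-exponent $j\tau+A\xi$. Since $A\xi\neq0$, this exponent equals $\tau$ exactly when $j=0$ and $A\xi=\tau$. The term $z^\xi$ occurs with coefficient $1$, so $[t^\tau]E=c-M$.
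\end{proof}

\subsection{Subtracting a polynomial}

Multiplying \eqref{eq:E} by a polynomial $h\geq0$ turns the single negative term into a negative copy of $h$. We choose $h$ so that $p^-$ is one of its coefficients with respect to a new variable $x$. We then choose $c$ so that $ch$ covers all the other coefficients of the negative copy, and contributes exactly $p^+$ to the chosen one.

\begin{theorem}\label{thm:multivariate}
Let $p^+,p^-\in\bN[y]$ be given by presentations. One can construct a product series $F$, in $y$ and some new variables, which isolates $y^\gamma(p^+-p^-)$ for some monomial $y^\gamma$. Every defining monomial of $F$ involves a new variable, and the number of defining monomials is at most linear in the sizes of the presentations.
\end{theorem}

\begin{proof}
Normalize the presentation of $p^-$ and call it $(A,B,\theta)$. Let $\omega=\omega(\theta)$, and put
\[
  \alpha_i=\omega\cdot A_i,\qquad \nu=\omega\cdot\theta,\qquad
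  D=|\theta|\sum_i\alpha_i,\qquad \gamma=|\theta|\sum_iB_i.
\]
The integers $\alpha_i$, $\nu$, and $D$ are positive. With a new variable $x$, define
\begin{equation}\label{eq:h}
  h(x,y)=\prod_i\big[\,|\theta|+1\,\big]_{x^{\alpha_i}y^{B_i}},
  \qquad M=x^Dy^\gamma .
\end{equation}
By Lemma~\ref{lem:weights}, $\alpha\cdot\xi=\nu$ if and only if $A\xi=\theta$. Every solution has $\xi_i\leq|\theta|$ for all $i$, so
\[
  [x^\nu]h=p^-.
\]
The only term of $h$ of $x$-degree $0$ is $1$, and the only term of the top $x$-degree $D$ is $M$. Thus
\[
  h=1+h_+,\qquad h/M=1+h_-,
\]
where $h_+$ and $h_-$ are Laurent polynomials with nonnegative coefficients. All terms of $h_+$ have positive $x$-degree, and all terms of $h_-$ have negative $x$-degree.

Let $\bar h=h(1,y)$ and set
\begin{equation}\label{eq:c}
  c=Mx^\nu p^+ +\bar h\,[\nu]_x+M\bar h\,x^{\nu+1}[D]_x\in\bN[x,y].
\end{equation}
Then
\begin{align}
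  \frac{(c-M)h}{M}
  ={}& x^\nu p^+ +\bar h\,\big([\nu]_x+x^{\nu+1}[D]_x\big)-h \label{eq:line1}\\
   &+x^\nu p^+h_+ +\bar h\,[\nu]_x\,h_- +\bar h\,x^{\nu+1}[D]_x\,h_+. \label{eq:line2}
\end{align}
All terms in \eqref{eq:line2} are nonnegative, and none has $x$-degree $\nu$. In \eqref{eq:line1}, the coefficient of $x^\nu$ is $p^+-p^-$. For $e\neq\nu$ with $0\leq e\leq\nu+D$, the coefficient of $x^e$ in \eqref{eq:line1} is $\bar h-[x^e]h\geq0$. No other powers of $x$ occur there. Hence $(c-M)h$ isolates $y^\gamma(p^+-p^-)$ at $x^{D+\nu}$.

By Lemma~\ref{lem:closure}, formula \eqref{eq:c} gives a presentation of $c$ of linear size. Normalize it and apply Lemma~\ref{lem:monomial}, with $(x,y)$ in place of $y$. This gives a product series $E$ which isolates $c-M$ at some $t^\tau$. Put $F=Eh$. For $\sigma\neq\tau$ we have $[t^\sigma]F=h\cdot[t^\sigma]E\geq0$, while $[t^\tau]F=(c-M)h$. So $F$ isolates $y^\gamma(p^+-p^-)$ at $t^\tau x^{D+\nu}$. The claims about defining monomials follow from \eqref{eq:E} and \eqref{eq:h}.
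\end{proof}

\section{Asymptotic considerations}\label{sec:asymptotic}

The series of Theorem~\ref{thm:multivariate} are not polynomials. After specializing to one variable, we cancel their poles with a power of $1-q^L$. We must show that this creates no negative coefficients when $L$ is large, and we need an explicit bound on $L$.

\begin{proposition}\label{prop:truncate}
Let $G(q)$ be a product series in one variable, with $r$ numerator factors and $s$ denominator factors. Let $N\geq2$ be an integer which is at least the degree of every defining monomial. Put $k=r+s+2$ and
\[
  \widetilde G=\frac{G}{(1-q^N)^{r+1}(1-q^{N+1})^{r+1}}.
\]
Let $L\geq N$ be an integer such that $\zeta^L=1$ for every pole $\zeta$ of $\widetilde G$, and put $f=(1-q^L)^k\,\widetilde G$.
\begin{enumerate}[(i)]
  \item The series $f$ is a polynomial of the form \eqref{eq:fab} with $m=k+r$, and $f\equiv G\pmod{q^N}$.
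  \item If $G\geq0$ and $L\geq N^{7k^2}$, then $f\in\Phi^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
The denominator of $\widetilde G$ has $s+2r+2=k+r$ factors, so $\widetilde G$ has a pole of order $k$ at $q=1$. Since $N$ and $N+1$ are coprime, every other pole has order at most $s+r+1=k-1$. Part (i) follows.

For (ii), let $\ell$ be the least common multiple of the multiplicative orders of the poles of $\widetilde G$. Then $L=K\ell$ for an integer $K$, and
\[
  f=g\cdot[K]_{q^\ell}^{\,k},\qquad\text{where}\quad g=(1-q^\ell)^k\,\widetilde G\in\bZ[q].
\]
The numerator of $\widetilde G$ has degree at most $rN$, which is less than the degree of its denominator. Hence $\deg g<k\ell$ and $\deg f<kL$. Write
\[
  g=\sum_{j=0}^{\ell-1}\sum_{i=0}^{k-1}g_{j,i}\,q^{j+i\ell},
  \qquad \Lambda=\sum_{j,i}|g_{j,i}|.
\]
The polynomial $g$ vanishes at every $\ell$th root of unity other than $1$. So the integers $\sum_ig_{j,i}$ all equal $g(1)/\ell$. As $g$ has the form \eqref{eq:fab}, we have $g(1)>0$, and therefore
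\begin{equation}\label{eq:mass}
  \sum_{i=0}^{k-1}g_{j,i}\geq1\qquad\text{for }0\leq j<\ell.
\end{equation}

Next we bound $\Lambda$. We have $\ell\leq N^{s+1}(N+1)\leq N^{k+1}$. The series $g$ is a product of $k+r$ binomials and $k+r$ geometric series, and each geometric series has at most $k\ell$ terms of degree less than $k\ell$. Since $r\leq k$ and $2k\leq N^k$,
\[
  \Lambda\leq(2k\ell)^{2k}\leq N^{4k^2+2k}.
\]
As $k\geq2$, it follows that $\ell k^2\Lambda\leq N^{4k^2+5k+1}\leq N^{7k^2}\leq L$. That is,
\begin{equation}\label{eq:K}
  K\geq k^2\Lambda.
\end{equation}

Since $\widetilde G\geq0$ and $f\equiv\widetilde G\pmod{q^L}$, the coefficient $[q^e]f$ is nonnegative for $e<L$. Since $f$ is palindromic, the same holds for $e>\deg f-L$. Any remaining $e$ has the form $j+n\ell$ with $0\leq j<\ell$ and $K\leq n\leq(k-1)K-1$. Writing $[K]_v^k=\sum_nC_nv^n$, we have
\[
  [q^e]f=\sum_{i=0}^{k-1}g_{j,i}\,C_{n-i}.
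\]
The indices $n-i$ lie in the interval
\[
  J=[K-k+1,\ (k-1)K-1],
\]
which is symmetric about $k(K-1)/2$.

The sequence $C_0,\ldots,C_{k(K-1)}$ is positive and palindromic. It is also log-concave, being a convolution of positive log-concave sequences \cite[Prop.~2]{Sta89}. For $0\leq i<K$ we have $C_i=\binom{i+k-1}{k-1}$, so $C_{K-k}/C_{K-k+1}=(K-k+1)/K$. By log-concavity, $C_{i-1}/C_i\geq1-k/K$ for all $i\in J$. By symmetry, $C_{i+1}/C_i\geq1-k/K$ for all $i\in J$ as well.

Let $C$ be the largest of $C_n,\ldots,C_{n-k+1}$. Each of these numbers is then at least $(1-k/K)^kC\geq(1-k^2/K)C$. By \eqref{eq:mass} and \eqref{eq:K},
\[
  [q^e]f=C\sum_ig_{j,i}-\sum_ig_{j,i}\,(C-C_{n-i})
  \geq C-\frac{\Lambda k^2}{K}\,C\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Apply Theorem~\ref{thm:multivariate} with a single variable $y$. Rename all the new variables, including $x$, as $t=(t_1,\ldots,t_\rho)$. Then $F$ isolates $y^\gamma p(y)$ at $t^\tau$ for some $\tau\neq0$.

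Let $\beta$ be the sum of the $y$-degrees of the defining monomials of $F$. Each defining monomial has positive degree in $t$, so every term $t^\sigma y^e$ of $F$ satisfies
\begin{equation}\label{eq:slope}
  e\leq\beta|\sigma|.
\end{equation}
Also $\gamma\leq\beta$, since the defining monomial $u$ has $y$-degree $\gamma$. Put
\[
  \omega=\omega(\tau),\qquad W=2\beta|\tau|+1,\qquad
  \kappa_0=W\,\omega\cdot\tau,\qquad\kappa=\kappa_0+\gamma.
\]
Let $G(q)$ be the product series obtained from $F$ by setting $y=q$ and $t_i=q^{W\omega_i}$.

We claim that a term $t^\sigma y^e$ of $F$ is sent to a degree in $[\kappa_0,\kappa_0+W)$ if and only if $\sigma=\tau$. If $\sigma=\tau$, then $e<W$ by \eqref{eq:slope}. Conversely, suppose that $W\,\omega\cdot\sigma+e$ lies in this interval. Then $\omega\cdot\sigma\leq\omega\cdot\tau$, so $|\sigma|\leq2|\tau|$ by Lemma~\ref{lem:weights}, and $e<W$ by \eqref{eq:slope}. Hence $\omega\cdot\sigma=\omega\cdot\tau$, and so $\sigma=\tau$.

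Therefore the part of $G$ in degrees $[\kappa_0,\kappa_0+W)$ is exactly $q^\kappa p$, and this interval contains $\kappa,\ldots,\kappa+\deg p$. If $p\geq0$, then $F\geq0$ and so $G\geq0$.

Now let $N$ be $\kappa_0+W$ plus the sum of the degrees of the defining monomials of $G$. Let $\Pi$ be the product of those degrees. Apply Proposition~\ref{prop:truncate} with
\[
  L=\big(N(N+1)\Pi\big)^{7k^2}.
\]
We obtain a polynomial $f_{a,b}\equiv G\pmod{q^N}$, which proves (i) and (ii). If $p\geq0$, then $f_{a,b}\in\Phi^+$ by Proposition~\ref{prop:truncate}(ii). Otherwise $f_{a,b}$ has a negative coefficient by (ii). This proves (iii).

The numbers of variables and factors at each stage depend only on the two shapes, and they are at most linear in the sizes. Every exponent is obtained from the entries of the presentations by ring operations, in a pattern determined by the shapes. Finally, there is a bounded number of stages, and each uses only sums, products, and powers with polynomially many terms or factors. So all the integers have polynomially many digits and can be computed in polynomial time.
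\end{proof}

\section{Computational considerations}\label{sec:computational}

\subsection{Families with linear exponents}

We begin with products in several variables.

\begin{theorem}\label{thm:undecidable.series}
No algorithm decides whether a given product series has nonnegative coefficients.
\end{theorem}

\begin{proof}
Let $P\in\bZ[w_1,\ldots,w_d]$ and put $\delta=2\deg P+1$. Then
\[
  S(y):=\sum_{w\in\bN^d}\big(P(w)^2-1\big)y^w=\frac{p(y)}{\prod_{i=1}^d(1-y_i)^\delta}
\]
for a computable $p\in\bZ[y]$. Write $p=p^+-p^-$ with $p^\pm\in\bN[y]$, and present both as sums of monomials. Theorem~\ref{thm:multivariate} gives a product series which isolates $y^\gamma p$. Dividing it by $\prod_i(1-y_i)^\delta$ gives a product series which isolates $y^\gamma S$. The latter is nonnegative if and only if $P$ has no zero in $\bN^d$. Now apply Theorem~\ref{thm:h10}.
\end{proof}

To pass to one variable, we add factors which make polynomiality enforce the hypotheses of Proposition~\ref{prop:truncate}.

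\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Let $F(z_1,\ldots,z_d)$ be a product series as in \eqref{eq:product}. Put $k=r+s+2$ and $R=7k^2$. Our parameters are positive integers $n_0,n_1,\ldots,n_d$ and $L$.

Let $G=F(q^{n_1},\ldots,q^{n_d})$, and let $N$ be $n_0+1$ plus the sum of the degrees of the defining monomials of $G$. For $1\leq i\leq R$, put $N_i=i\cdot R!\cdot N+1$. With $\widetilde G$ as in Proposition~\ref{prop:truncate}, define
\begin{equation}\label{eq:family}
  f=(1-q^L)^k\,\widetilde G\cdot\prod_{i=1}^R\frac{1-q^L}{1-q^{N_i}}.
\end{equation}
This has the form \eqref{eq:fab} with $m=k+r+R$. Its exponents are nonzero affine-linear functions of the parameters, with coefficients in $\bN$. By Theorem~\ref{thm:undecidable.series}, it suffices to show that $F\geq0$ if and only if every polynomial member of the family \eqref{eq:family} is a CGF.

Suppose that $F\geq0$ and that $f$ is a polynomial. A primitive $N_i$th root of unity is a zero of the denominator of $f$, hence also of its numerator. All numerator exponents other than $L$ are less than $N_i$, so $N_i\mid L$. The $N_i$ are pairwise coprime. Indeed, a prime dividing $N_i$ and $N_j$ with $i<j$ would divide $jN_i-iN_j=j-i$, hence $R!$, whereas $N_i\equiv1\pmod{R!}$. Thus $L\geq N_1\cdots N_R\geq N^{R}$.

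If $\zeta^L\neq1$, then $f/\widetilde G$ is finite and nonzero at $\zeta$, so $\zeta$ is not a pole of $\widetilde G$. Hence Proposition~\ref{prop:truncate}(ii) applies and gives $(1-q^L)^k\widetilde G\in\Phi^+$. The remaining factors in \eqref{eq:family} are $[L/N_i]_{q^{N_i}}$, so $f\in\Phi^+$.

Conversely, suppose that $[z^\tau]F<0$. Take $(n_1,\ldots,n_d)=\omega(\tau)$ and $n_0=\omega(\tau)\cdot\tau$. By Lemma~\ref{lem:weights}, $[q^{n_0}]G=[z^\tau]F<0$. Let $L$ be the product of all denominator exponents in \eqref{eq:family}. By Proposition~\ref{prop:truncate}(i), $f$ is a polynomial and $f\equiv G\pmod{q^N}$. Since $n_0<N$, it has a negative coefficient.
\end{proof}

\subsection{CGFs with a fixed number of factors}

\begin{proposition}\label{prop:diophantine}
Let $P\in\bZ[n_1,\ldots,n_e,w_1,\ldots,w_d]$. There are $m$ and $a_j,b_j\in\bZ[n_1,\ldots,n_e]$, for $1\leq j\leq m$, with the following properties for every $n\in\bZ_{>0}^e$. The integers $a_j(n)$ and $b_j(n)$ are positive, $f_{a(n),b(n)}$ is a polynomial, and
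\[
  f_{a(n),b(n)}\in\Phi^+\quad\Longleftrightarrow\quad
  P(n,w)\geq0\ \text{ for all }w\in\{1,\ldots,n_1\}^d.
\]
\end{proposition}

\begin{proof}
Define
\[
  p(q)=\sum_{w\in\{1,\ldots,n_1\}^d}P(n,w)\,q^{\sum_i(w_i-1)n_1^{i-1}}.
\]
The exponents are distinct, so $p\geq0$ if and only if all these values of $P$ are nonnegative.

First suppose that $P$ is a monomial with positive coefficient $C$. Use unknowns $\xi_i,\xi_i'$ with $\xi_i+\xi_i'=n_1-1$, where $\xi_i$ stands for $w_i-1$, and use the statistic $\sum_i\xi_in_1^{i-1}$. For each factor $w_i$, $n_j$, or $C$ of $P$, counted with multiplicity, introduce two fresh unknowns $\eta,\eta'$ and the equation
\[
  \eta+\eta'+\xi_i'=n_1-1,\qquad \eta+\eta'=n_j-1,\qquad\text{or}\qquad \eta+\eta'=C-1,
\]
respectively. For given $w$, these equations have $w_i$, $n_j$, and $C$ solutions. So we have a presentation of $p$.

For general $P$, sum separately over the positive and the negative monomials, using Lemma~\ref{lem:closure}. This gives $p=p^+-p^-$, with presentations whose shapes are independent of $n$ and whose entries are polynomials in $n$. Now apply Theorem~\ref{thm:universal}.
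\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
We may always increase $m$ by inserting factors $[1]_q/[1]_q$. For (i), apply Proposition~\ref{prop:diophantine} to
\[
  P(n,w)=\big((w_1+1)(w_2+1)-n\big)^2-1.
\]
For $n\geq2$, this is negative somewhere on $\{1,\ldots,n\}^2$ if and only if $n$ is composite.

For (ii), suppose that a linear criterion exists, and substitute into it the polynomials from (i). By Theorem~\ref{thm:bgw}, the set of primes is then eventually periodic, which is false.

For (iii), hardness follows from Theorem~\ref{thm:ma} and Proposition~\ref{prop:diophantine} with
\[
  P(n,w)=(n_2w_1^2+n_3w_2-n_1)^2-1,
\]
since any positive solution has $w_1,w_2\leq n_1$. For membership in $\coNP$, suppose that $f_{a,b}\notin\Phi^+$. Then either some $d\leq|b|$ violates \eqref{eq:polynomial}, or $[q^e]f_{a,b}<0$ for some $e\leq|a|$. For fixed $m$, either witness can be checked in polynomial time, by \eqref{eq:coefficient} and Theorem~\ref{thm:barvinok}.
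\end{proof}

\subsection{CGFs with arbitrarily many factors}

We use a standard translation of circuits into linear equations.

\begin{lemma}\label{lem:circuit}
Given a Boolean circuit $\varphi(w,v)$ with $w\in\{0,1\}^d$, one can compute in polynomial time a presentation of
\[
  p_\varphi(q)=\sum_{w\in\{0,1\}^d}\#\{v:\varphi(w,v)=1\}\;q^{\sum_i2^{i-1}w_i}.
\]
\end{lemma}

\begin{proof}
We may assume that all gates are NAND gates. Take an unknown for each input and each gate, and a slack unknown for each gate. Give each of these unknowns $\xi$ a partner $\xi'$ and the equation $\xi+\xi'=1$. For a gate $\xi$ with inputs $\xi_1,\xi_2$ and slack $\eta$, impose
\[
  \xi_1+\xi_2+2\xi+\eta=3.
\]
Given $\xi_1,\xi_2\in\{0,1\}$, this has a unique solution with $\xi,\eta\in\{0,1\}$, and in it $\xi=1-\xi_1\xi_2$. Finally, require the output to be $1$. The solutions correspond bijectively to the satisfying assignments, and the statistic $\sum_i2^{i-1}w_i$ is linear.
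\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
To show that $f_{a,b}\notin\Phi^+$, guess $d$ violating \eqref{eq:polynomial}, or guess $e\leq|a|$ and ask a $\PP$ oracle whether $[q^e]f_{a,b}<0$. So the problem is in $\coNP^{\PP}$.

Given a formula $\varphi(w,v)$, apply Theorem~\ref{thm:universal} to $p^+=p_{\neg\varphi}$ and $p^-=p_\varphi$. The resulting polynomial fails to be a CGF exactly when, for some $w$, more than half of the assignments $v$ satisfy $\varphi$. Hardness follows from Theorem~\ref{thm:emajsat}. By Theorem~\ref{thm:toda}, every language in $\PH$ reduces to our problem. So if the problem lies in some level of $\PH$, then $\PH$ collapses to that level.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interpretation}]
From $w$, compute two circuits whose numbers of satisfying assignments have difference $g(w)$. Lemma~\ref{lem:circuit} with $d=0$ presents these two numbers as constant polynomials. Since $g(w)\geq0$, Theorem~\ref{thm:universal} gives a CGF with $[q^\kappa]f_{a,b}=g(w)$.

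Now suppose that the coefficients of CGFs are given by a $\SharpP$ function. Then every nonnegative $\GapP$ function is in $\SharpP$. In particular, $g^2\in\SharpP$ for every $g\in\GapP$, so the language $\{w:g(w)=0\}$ is in $\coNP$. Thus $\CeqP\subseteq\coNP$, and Theorem~\ref{thm:toda} gives $\PH\subseteq\NP^{\CeqP}\subseteq\Sigma_2^p$.
\end{proof}

\section{CGF monoids and related open problems}\label{sec:monoids}

\subsection{The unimodal and Gale monoids}

Following \cite[\S6]{BS}, let $\Phi^{\mathrm{uni}}$ be the monoid of unimodal CGFs. Let $\Phi^{\mathrm{Gale}}$ be the monoid of CGFs $f_{a,b}$ whose factors can be indexed so that $a_j\geq b_j$ for all $j$. The latter condition does not depend on the choice of $(a,b)$.

\begin{corollary}
Membership of $f_{a,b}$ in $\Phi^{\mathrm{uni}}$ and membership in $\Phi^{\mathrm{Gale}}$ are both $\coNP^{\PP}$-complete.
\end{corollary}

\begin{proof}
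The upper bounds follow as in Theorem~\ref{thm:complete}. The Gale condition is tested by sorting. A palindromic polynomial $f$ fails to be unimodal exactly when $[q^e]f<[q^{e-1}]f$ for some $1\leq e\leq(\deg f)/2$.

For hardness, let $f$ be a polynomial produced by Theorem~\ref{thm:universal}, and let $n=\deg f$. Then $f\cdot[n+1]_q$ is palindromic of degree $2n$, and its first $n+1$ coefficients are the partial sums of those of $f$. So it lies in $\Phi^{\mathrm{uni}}$ if and only if $f\in\Phi^+$.

It remains to check that $f$ always satisfies the Gale condition. Match each numerator monomial of \eqref{eq:E} and \eqref{eq:h} with a distinct denominator monomial dividing it, as follows. Match $u^6$ with $u^2$, and $(uz_i)^2$ with $uz_i$. Match the numerator of each factor of $h$ with its denominator. Match $u$ with the monomial $z_0$ created by normalizing. All remaining numerator exponents of $f$ equal $L$, which is at least as large as every denominator exponent.
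\end{proof}

\subsection{The HSOP monoid}

Let $\Phi^{\mathrm{HSOP}}$ be the monoid of Hilbert series of quotients of weighted polynomial rings over $\mathbb{C}$ by HSOPs. By \cite{GLY}, an HSOP of degrees $a$ in variables of degrees $b$ exists if and only if
\begin{equation}\label{eq:hall}
  \#\big\{i:a_i\in\Span_{\bN}\{b_j:j\in I\}\big\}\geq|I|
  \qquad\text{for all }I\subseteq\{1,\ldots,m\}.
\end{equation}
Appending the same entry to $a$ and $b$ clearly preserves \eqref{eq:hall}. So does removing a common entry. To check a set $I$ after the removal, apply \eqref{eq:hall} to $I$, enlarged by the removed entry if that entry lies in the span. Since $f_{a,b}$ determines $a$ and $b$ up to order and common entries, \eqref{eq:hall} is equivalent to $f_{a,b}\in\Phi^{\mathrm{HSOP}}$.

\begin{proposition}
Deciding whether $f_{a,b}\in\Phi^{\mathrm{HSOP}}$ is $\Pi_2^p$-complete.
\end{proposition}

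\begin{proof}
Condition \eqref{eq:hall} is a $\Pi_2^p$ statement. For hardness, take a circuit $\varphi(w,v)$ with $w\in\{0,1\}^d$, and form the system in the proof of Lemma~\ref{lem:circuit}. For each $i$, add unknowns $\lambda_i,\lambda_i'$ and equations $w_i'+\lambda_i=1$ and $w_i+\lambda_i'=1$. Call the columns of $\lambda_i$ and $\lambda_i'$ the $i$th \textbf{pair}, and let $\tau$ be the right-hand side. For each $i$, add a \textbf{filler} column equal to $\tau$ minus the sum of the $i$th pair. Finally, take $d+1$ copies of every column outside the pairs. Let $m$ be the resulting number of columns.

Delete at most $d$ columns. If some pair survives intact, then together with its filler it gives a solution. Otherwise exactly one column of each pair is deleted, which forces an assignment $w$, and every $w$ arises in this way. No filler can then be used, since the only way to complete it is with both columns of its pair. So the system is solvable after every such deletion if and only if $\forall w\,\exists v\,\varphi(w,v)=1$.

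Let $\omega=\omega(\tau)$, and let $b_j$ be the inner product of $\omega$ with the $j$th column. Let $d+1$ of the $a_i$ equal $\omega\cdot\tau$, and let the other $m-d-1$ equal $b_1\cdots b_m$. Then \eqref{eq:hall} says precisely that $\omega\cdot\tau\in\Span_{\bN}\{b_j:j\in I\}$ whenever $|I|\geq m-d$. By Lemma~\ref{lem:weights}, this is the solvability condition above.
\end{proof}

Thus recognizing the CGFs which come from commutative algebra is strictly easier than recognizing all CGFs, unless the polynomial hierarchy collapses.

\subsection{Open problems}

We have made no attempt to minimize the constant $m_0$ in Theorem~\ref{thm:fixed}. Example~\ref{ex:three} shows that $m=3$ already requires more than the HSOP condition.

\begin{problem}
Find the least $m$ for which CGFs admit no linear criterion. Is it $3$?
\end{problem}

\begin{problem}
Determine the complexity of recognizing log-concave CGFs, and of recognizing the irreducible elements of $\Phi^+$.
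\end{problem}

Our construction produces large coefficients outside the prescribed block. It therefore says nothing about CGFs with coefficients in $\{0,1\}$, which arise from cyclotomic numerical semigroups \cite{CGM}.

\begin{problem}
For each fixed $m$, is there a linear criterion for $f_{a,b}$ to be a polynomial with all coefficients in $\{0,1\}$?
\end{problem}

\end{document}
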